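# A short proof of noise sensitivity on virtually abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brieussel and Tanaka proved that an aperiodic random walk with finite second moment on a finitely generated virtually abelian group is noise sensitive if and only if the group has no homomorphism onto $\mathbb Z$. We give a short elementary proof that uses no local limit theorem. It rests on a telescoping sum, an estimate for binomial coefficients, and the identity $ab-1=(a-1)+(b-1)+(a-1)(b-1)$. The method also gives a rate of convergence and extends the theorem to virtually nilpotent groups.

## 1. Introduction

Let $\mu$ be a probability measure on a finitely generated group $\Gamma$. Write $\mu^n$ for its $n$-th convolution power, $|g|$ for word length, and $\|\cdot\|$ for the $\ell^1$ norm, which is twice the total variation norm. The $p$-th moment of $\mu$ is $\sum_g|g|^p\mu(g)$.

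Call $\mu$ *admissible* if it is aperiodic and its support generates $\Gamma$ as a semigroup. Equivalently, for each $g\in\Gamma$ we have $\mu^n(g)>0$ for all large $n$.

For $\rho\in(0,1]$, define a probability measure on $\Gamma\times\Gamma$ by
$$\pi_\rho=\rho\,(\mu\otimes\mu)+(1-\rho)\,\mu_{\rm diag},$$
where $\mu_{\rm diag}$ is the image of $\mu$ under $g\mapsto(g,g)$. Then $\pi_\rho^n$ is the joint law at time $n$ of the walk and of a copy in which each increment is resampled with probability $\rho$. The walk is *noise sensitive* if
$$\|\pi_\rho^n-\mu^n\otimes\mu^n\|\longrightarrow0\qquad\text{for every }\rho\in(0,1].$$

**Theorem A** (Brieussel–Tanaka [BT, Theorem 1.1]). *Let $\Gamma$ be a finitely generated virtually abelian group, and let $\mu$ be admissible with finite second moment. The $\mu$-random walk is noise sensitive if and only if $\Gamma$ has no homomorphism onto $\mathbb Z$.*

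### Previous work

Benjamini and Brieussel [BB] introduced the notion. For finitely supported measures, they showed that a homomorphism onto $\mathbb Z$ is an obstruction. They also proved noise sensitivity for finite groups and for the lazy simple walk on the infinite dihedral group. Tanaka [T] treated lazy walks on the standard generators of an affine Weyl group of rank $m$, with the rate $O((\log n)^m/\sqrt n)$.

The only earlier proof of Theorem A that we know is the one in [BT]. It establishes a local central limit theorem of Krámli–Szász type [KS] by perturbing transfer operators. It then expresses the covariance through harmonic $1$-forms on a quotient graph, and uses the transfer homomorphism to show that this covariance is block diagonal.

### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3. We compare $\pi_\rho^n$ and $\mu^n\otimes\mu^n$ directly, without finding the asymptotic shape of either. The proof uses no Fourier analysis, spectral theory, harmonic forms or covariance matrices. Its only limit theorem is the classical one-dimensional central limit theorem, needed for the easy "only if" direction.

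The idea is to change the $n$ steps from $\pi_\rho$ to $\mu\otimes\mu$ one at a time. The two measures have the same marginals, so each change involves two discrete derivatives, one in each coordinate. A derivative typically gains a factor $n^{-1/2}$, so the total error is bounded. If $\Gamma$ has no homomorphism onto $\mathbb Z$, then *every first derivative is a linear combination of second derivatives*. This supplies a third factor, and the total error tends to zero.

The same argument proves the decoupling theorem [BT, Theorem 1.3]. Sections 4 and 5 are not needed for Theorem A. They recover [BT, Theorem 1.2] in a quantitative form and prove the following extension, which to our knowledge is new.

**Theorem B.** *Theorem A holds for all finitely generated virtually nilpotent groups. If such a group has no homomorphism onto $\mathbb Z$ and $\mu$ is admissible with finite third moment, then for each $\rho\in(0,1]$,*
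$$\|\pi_\rho^n-\mu^n\otimes\mu^n\|=O(\log n/\sqrt n).$$

The individual tools are classical. Replacing one step at a time is Lindeberg's method [L]. Lemma 1 is a case of the isomorphism $I/I^2\cong H_1(G;\mathbb R)$ for the augmentation ideal $I$. Lemma 2 combines the extraction of a Bernoulli part, as in [M, DM], with Doeblin's contraction argument. Both lemmas are proved in full.

### Notation

We work in the real convolution algebra $\ell^1(G)$ and identify each group element with its point mass. Thus $1$ is the identity, and $g-1$ is a signed measure. We use
$$\|\alpha\beta\|\le\|\alpha\|\|\beta\|,\qquad \|\alpha\otimes\beta\|=\|\alpha\|\|\beta\|,\qquad(\alpha\otimes\beta)(\alpha'\otimes\beta')=\alpha\alpha'\otimes\beta\beta'.$$
Word length refers to a finite symmetric generating set $S$. On a product of groups we take $|(g,h)|=|g|+|h|$.

## 2. Two lemmas

**Lemma 1.** *Let $G$ be a finitely generated group with no homomorphism onto $\mathbb Z$. Then every $g-1$ is a finite real linear combination of products $(a-1)(b-1)$ with $a,b\in G$.*

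*Proof.* Let $J$ be the linear span of these products. Since
$$ab-1=(a-1)+(b-1)+(a-1)(b-1),$$
the map $g\mapsto(g-1)+J$ is a homomorphism from $G$ to the additive group of the real vector space $\mathbb R[G]/J$. Its image is finitely generated, abelian and torsion-free, hence isomorphic to some $\mathbb Z^d$. The hypothesis forces $d=0$. ∎

**Lemma 2.** *Let $G$ be a finitely generated virtually abelian group, and let $\mu$ be admissible with finite first moment. There is a constant $C$ such that*
$$\|(g-1)\mu^n\|\le\frac{C|g|}{\sqrt{n+1}}\quad\text{and}\quad\|\mu^n(g-1)\|\le\frac{C|g|}{\sqrt{n+1}}\qquad(g\in G,\ n\ge0).\tag{$*$}$$

*Proof.* The second inequality follows from the first, applied to the measure $x\mapsto\mu(x^{-1})$. Put $d_n(g)=\|(g-1)\mu^n\|$. Left translations are isometries, so
$$\|(x-y)\mu^n\|=d_n(y^{-1}x),\qquad d_n(gh)\le d_n(g)+d_n(h).$$
Also, $d_n(g)$ is nonincreasing in $n$. We may therefore replace $\mu$ by a fixed convolution power.

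Let $A$ be an abelian subgroup of finite index. Choose a finite set $T\ni1$ with $G=AT$, and a finite set $U\subset A$ with $TS\subset UT$. By induction,
$$S^k\subset U^kT\qquad(k\ge0).\tag{1}$$
Each $u\in U$ has finitely many conjugates, because its centralizer contains $A$. After replacing $\mu$ by a power, we may thus assume that $\mu\ge\varepsilon$ on $T$ and on all conjugates of elements of $U$, for some $\varepsilon\in(0,1)$.

*Step 1: elements of $U$.* Fix $u\in U$ and consider the operators
$$Pf=f\mu,\qquad Bf=\tfrac12(1+u)f$$
on $\ell^1(G)$. They commute, since one multiplies on the right and the other on the left.

For every $x\in G$, the probability measure $Px=x\mu$ gives mass at least $\varepsilon$ to $x$ and to $ux=x(x^{-1}ux)$. Hence
$$P=\varepsilon B+(1-\varepsilon)Q,$$
where $Q$ sends point masses to probability measures. So $Q$ is a contraction of $\ell^1(G)$, and it commutes with $B$. Expanding $P^n$ by the binomial theorem gives
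$$d_n(u)=\|P^n(u-1)\|\le\mathbb E\,\|B^N(u-1)\|,\qquad N\sim\mathrm{Bin}(n,\varepsilon).$$
By unimodality of the binomial coefficients,
$$\|B^j(u-1)\|\le2^{-j}\sum_{i\in\mathbb Z}\left|\binom j{i-1}-\binom ji\right|=2^{1-j}\binom j{\lfloor j/2\rfloor}\le\frac2{\sqrt{j+1}}.$$
Since $\mathbb E\frac1{N+1}=\frac{1-(1-\varepsilon)^{n+1}}{\varepsilon(n+1)}$, Jensen's inequality yields $d_n(u)\le c/\sqrt{n+1}$ with $c=2/\sqrt\varepsilon$.

*Step 2: elements of $T$.* Let $M_n=\max_{t\in T}d_n(t)$. By (1), subadditivity and Step 1,
$$d_n(g)\le M_n+\frac{c|g|}{\sqrt{n+1}}\qquad(g\in G).\tag{2}$$
As $d_n(1)=0$, it remains to show that $M_n=O(n^{-1/2})$.

Let $t\in T$, and let $X,Y$ be independent with law $\mu$. In $\ell^1(G)$ we have $(t-1)\mu=\mathbb E[tX-Y]$, so
$$d_{n+1}(t)\le\mathbb E\,d_n(Y^{-1}tX).$$
With probability at least $\varepsilon^2$ we have $X=1$ and $Y=t$, and then $d_n(Y^{-1}tX)=0$. Applying (2) on the complementary event gives
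$$M_{n+1}\le\theta M_n+\frac{c'}{\sqrt{n+1}},\qquad\theta=1-\varepsilon^2,\quad c'=c\Big(\max_{t\in T}|t|+2\,\mathbb E|X|\Big).$$
Iterating, and using $(j+1)(n-j)\ge n$ for $0\le j<n$, we obtain
$$M_n\le2\theta^n+c'\sum_{j=0}^{n-1}\frac{\theta^j}{\sqrt{n-j}}\le2\theta^n+\frac{c'}{\sqrt n}\sum_{j\ge0}\theta^j\sqrt{j+1}=O(n^{-1/2}).\qquad∎$$

## 3. Proof of Theorem A

**Proposition 3.** *Let $\Gamma_1,\Gamma_2$ be finitely generated groups. Let $\nu$ be a probability measure on $\Gamma_1\times\Gamma_2$ that has finite second moment and satisfies $(*)$, and let $\mu_1,\mu_2$ be its marginals. If $\Gamma_1$ has no homomorphism onto $\mathbb Z$, then*
$$\|\nu^n-\mu_1^n\otimes\mu_2^n\|\longrightarrow0.$$

*Proof.* Projection to a factor does not increase the $\ell^1$ norm, so $\mu_1$ and $\mu_2$ satisfy $(*)$ with the same constant $C$ as $\nu$. Put $\eta=\mu_1\otimes\mu_2$ and $\delta=\nu-\eta$. Both marginals of $\delta$ vanish, and therefore
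$$\delta=\sum_{g,h}\delta(g,h)\,(g-1)\otimes(h-1).$$
Below, $\sum_{k,l}$ denotes the sum over $k,l\ge1$ with $k+l=n+1$. The telescoping identity $\nu^n-\eta^n=\sum_{k,l}\nu^{k-1}\delta\,\eta^{l-1}$ gives
$$\|\nu^n-\eta^n\|\le\sum_{g,h}|\delta(g,h)|\,W_n(g-1,h),\tag{3}$$
where, for $\alpha\in\ell^1(\Gamma_1)$,
$$W_n(\alpha,h)=\sum_{k,l}\big\|\nu^{k-1}\,\big(\alpha\otimes(h-1)\big)\,\eta^{l-1}\big\|.$$
We apply dominated convergence to (3). For $a\in\Gamma_1$ and $\beta\in\ell^1(\Gamma_1)$ we have the factorization
$$\nu^{k-1}\big((a-1)\beta\otimes(h-1)\big)\eta^{l-1}=\Big[\nu^{k-1}\big((a-1)\otimes1\big)\Big]\Big[\beta\mu_1^{l-1}\otimes(h-1)\mu_2^{l-1}\Big].$$
So $(*)$ gives
$$W_n\big((a-1)\beta,h\big)\le C^2|a||h|\sum_{k,l}\frac{\|\beta\mu_1^{l-1}\|}{\sqrt{kl}}.\tag{4}$$

*Domination.* Take $a=g$ and $\beta=1$ in (4). Since $\frac1{\sqrt{kl}}\le\frac1{\sqrt{n+1}}\big(\frac1{\sqrt k}+\frac1{\sqrt l}\big)$, we get
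$$W_n(g-1,h)\le4C^2|g||h|.\tag{5}$$
The sum $\sum_{g,h}|\delta(g,h)|\,|g||h|$ is finite by the second moment assumption.

*Convergence of each term.* Take $\beta=b-1$ in (4) and use $(*)$ once more. Since $\frac1{\sqrt k\,l}=\frac1{n+1}\big(\frac{\sqrt k}l+\frac1{\sqrt k}\big)$, we get
$$W_n\big((a-1)(b-1),h\big)\le C^3|a||b||h|\sum_{k,l}\frac1{\sqrt k\,l}\le C^3|a||b||h|\,\frac{3+\log n}{\sqrt n}.\tag{6}$$
The function $W_n(\cdot,h)$ is a seminorm. Hence Lemma 1 and (6) show that $W_n(g-1,h)\to0$ for all fixed $g$ and $h$. The right side of (3) therefore tends to zero. ∎

By Lemma 2, the proposition applies whenever $\Gamma_1,\Gamma_2$ are virtually abelian and $\nu$ is admissible with finite second moment. This case is [BT, Theorem 1.3].

**Proof of Theorem A, "if".** The measure $\pi_\rho$ has both marginals equal to $\mu$, so it has finite second moment. It is admissible on the virtually abelian group $\Gamma\times\Gamma$, because $\pi_\rho^n\ge\rho^n\,\mu^n\otimes\mu^n$. Apply Lemma 2 and Proposition 3 to $\nu=\pi_\rho$. ∎

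**Proof of Theorem A, "only if".** As in [BB], we use the central limit theorem. Let $\varphi:\Gamma\to\mathbb Z$ be a surjective homomorphism, and let $\sigma^2$ be its variance under $\mu$. This variance is finite because $|\varphi(g)|=O(|g|)$. It is positive because $\varphi(\operatorname{supp}\mu)$ generates $\mathbb Z$ as a semigroup.

Under $\pi_\rho^n$, the variable $\varphi(x)-\varphi(y)$ is a sum of $n$ i.i.d. centered variables of variance $2\rho\sigma^2$. Under $\mu^n\otimes\mu^n$ the same holds with variance $2\sigma^2$. Evaluate both measures on the set
$$\{(x,y):|\varphi(x)-\varphi(y)|\le\rho^{1/4}\sigma\sqrt{2n}\}.$$
With $Z$ a standard normal variable, we obtain
$$\liminf_{n\to\infty}\tfrac12\|\pi_\rho^n-\mu^n\otimes\mu^n\|\ge\mathbb P\big(\rho^{1/4}<|Z|\le\rho^{-1/4}\big).\tag{7}$$
The right side is positive for every $\rho<1$. ∎

This completes the proof of Theorem A.

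## 4. Complement: the limits $\rho\to0$ and $\rho\to1$

We now recover [BT, Theorem 1.2], which does not assume aperiodicity. Let $\Gamma$ be finitely generated and virtually abelian. Let $\mu$ have finite second moment and support generating $\Gamma$ as a semigroup.

The proof of (7) used neither aperiodicity nor virtual commutativity. So if $\Gamma$ maps onto $\mathbb Z$, then
$$\lim_{\rho\to0}\liminf_{n\to\infty}\tfrac12\|\pi_\rho^n-\mu^n\otimes\mu^n\|=1.$$
The other assertion of [BT, Theorem 1.2] is that $\lim_{\rho\to1}\limsup_n\|\pi_\rho^n-\mu^n\otimes\mu^n\|=0$. We obtain a bound that is uniform in $n$.

**Proposition 4.** *Under these assumptions there is a constant $C'$ such that $\|\pi_\rho^n-\mu^n\otimes\mu^n\|\le C'(1-\rho)$ for all $n$ and $\rho$.*

*Proof.* We may assume $\frac12\le\rho<1$. Let $q$ be the period of $\mu$. Sending $\operatorname{supp}\mu^j$ to $j$ defines a homomorphism $\Gamma\to\mathbb Z/q\mathbb Z$, and $\mu^q$ is admissible on its kernel $\Gamma_0$. Subgroups of finite index are undistorted, so $\mu^q$ has finite second moment $m_2$ for a word length on $\Gamma_0$.

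On $\Gamma_0\times\Gamma_0$, put $\nu=\pi_\rho^q$ and $\eta=\mu^q\otimes\mu^q$. Then
$$\nu=\rho^q\eta+(1-\rho^q)\kappa$$
for a probability measure $\kappa$ with both marginals $\mu^q$. In particular $\nu\ge2^{-q}\eta$, and the first moment of $\nu$ does not depend on $\rho$. In the proof of Lemma 2 for $\nu$, the convolution power, $\varepsilon$ and $c'$ can therefore be chosen independently of $\rho$. Hence so can $C$.

The bounds (3) and (5) did not use the hypothesis on homomorphisms. Together with Cauchy–Schwarz, they give
$$\|\nu^n-\eta^n\|\le4C^2(1-\rho^q)\sum_{g,h}(\kappa+\eta)(g,h)\,|g||h|\le8C^2m_2\,q(1-\rho).$$
This handles times divisible by $q$. Each of the fewer than $q$ remaining steps adds at most $\|\pi_\rho-\pi_1\|\le2(1-\rho)$. ∎

## 5. Extension to virtually nilpotent groups

Proposition 3 holds for arbitrary finitely generated groups, so only Lemma 2 needs a replacement. We first make Lemma 1 quantitative.

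Suppose $G$ is finitely generated and has no homomorphism onto $\mathbb Z$. For a shortest word $g=s_1\cdots s_m$ we have
$$g-1=\sum_{j=1}^m(s_1\cdots s_{j-1}-1)(s_j-1)+\sum_{j=1}^m(s_j-1).$$
Applying Lemma 1 to the finitely many generators, we find a constant $K$ such that every $g$ has a finite expansion
$$g-1=\sum_ic_i(a_i-1)(b_i-1),\qquad\sum_i|c_i|\,|a_i|\,|b_i|\le K|g|^2.\tag{8}$$

We also use the Bass–Guivarc'h theorem [Ba, G]: in a finitely generated virtually nilpotent group, there is an integer $D\ge0$ such that $V(R)=\#\{g:|g|\le R\}$ lies between two positive constant multiples of $R^D$ for all $R\ge1$. The lower bound then holds for all $R>0$.

**Lemma 5.** *Let $G$ be a finitely generated virtually nilpotent group with no homomorphism onto $\mathbb Z$. Every admissible $\mu$ on $G$ with finite second moment satisfies $(*)$.*

For finitely supported measures, such gradient bounds are known from [HS, A]. The proof below needs only a second moment. It combines Nash's argument (see [VSC]), a bilinear estimate of the kind used by Dungey [D], and the entropy-increment inequality of [EK, BDKY].

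*Proof.* As in Lemma 2, it suffices to show that $d_n(s)=\|(s-1)\mu^n\|=O(n^{-1/2})$ for $s\in S$, and we may assume $\mu\ge\varepsilon>0$ on $S\cup\{1\}$. The constant $C$ may change from line to line. Let $H_n$ be the Shannon entropy of $\mu^n$.

For $f\in\ell^2(G)$ put $\mathcal D(f)=\max_{s\in S}\|(s-1)f\|_2$, so that $\|(g-1)f\|_2\le|g|\,\mathcal D(f)$. We have
$$\|f\|_2^2-\|\mu f\|_2^2=\tfrac12\sum_{x,y}\mu(x)\mu(y)\|xf-yf\|_2^2\ge\varepsilon^2\mathcal D(f)^2.$$
Telescoping and Cauchy–Schwarz give
$$\sum_{k=0}^{n-1}\mathcal D(\mu^kf)\le\varepsilon^{-1}\sqrt n\,\|f\|_2.\tag{9}$$

*Step 1: $H_n\ge\frac D2\log n-C$ when $n$ is a power of $2$.* Let $\beta_R$ be the uniform probability measure on the ball of radius $R$. Every probability measure $f$ satisfies
$$\|f\|_2\le\|f-\beta_Rf\|_2+\|\beta_Rf\|_2\le R\,\mathcal D(f)+V(R)^{-1/2}.$$
By (9), some $k\in[n,2n)$ has $\mathcal D(\mu^k)\le\|\mu^n\|_2/(\varepsilon\sqrt n)$. Taking $f=\mu^k$ and $R=2^{-1-D/4}\varepsilon\sqrt n$, we get
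$$\|\mu^{2n}\|_2\le\|\mu^k\|_2\le2^{-1-D/4}\|\mu^n\|_2+Cn^{-D/4}.$$
Thus $z_n=n^{D/4}\|\mu^n\|_2$ satisfies $z_{2n}\le z_n/2+C$, and is bounded along powers of $2$. The claim follows, since $H_n\ge-\log\|\mu^n\|_2^2$ by Jensen's inequality.

*Step 2: $H_n\le\frac D2\log n+C$ for all $n\ge1$.* For $f,f'\in\ell^2(G)$,
$$|\langle(a-1)(b-1)f',f\rangle|=|\langle(b-1)f',(a^{-1}-1)f\rangle|\le|a||b|\,\mathcal D(f')\mathcal D(f).$$
By (8) and the second moment assumption, it follows that
$$|\langle(1-\mu)f',f\rangle|\le C\,\mathcal D(f')\mathcal D(f).\tag{10}$$

For $R\ge1$, let $f$ be the function $x\mapsto\max(R-|x|,0)$, normalized so that $\|f\|_2=1$. Then
$$\mathcal D(f)\le\frac{V(R+1)^{1/2}}{(R/2)\,V(R/2)^{1/2}}\le\frac CR.$$
Moreover $\langle gf,f\rangle\le1$ for all $g$, and $\langle gf,f\rangle=0$ when $|g|\ge2R$. If $w_n$ has law $\mu^n$, then (9) and (10) give
$$\mathbb P(|w_n|\ge2R)\le\langle(1-\mu^n)f,f\rangle=\sum_{k=0}^{n-1}\langle(1-\mu)\mu^kf,f\rangle\le\frac{C\sqrt n}R.$$
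Let $L$ be the least integer $j\ge0$ with $|w_n|<2^{j+1}\sqrt n$. Then $\mathbb P(L>j)\le C2^{-j}$, so the mean and the entropy of $L$ are bounded uniformly in $n$. Conditioning on $L$ gives
$$H_n\le H(L)+\mathbb E\log V(2^{L+1}\sqrt n)\le\tfrac D2\log n+C.$$

*Step 3: conclusion.* Write $\mathrm{KL}$ for relative entropy. Each translate $x\mu^k$ has entropy $H_k$, and $\mu^{k+1}=\sum_x\mu(x)\,x\mu^k$. With Pinsker's inequality this gives
$$H_{k+1}-H_k=\sum_x\mu(x)\,\mathrm{KL}\big(x\mu^k,\mu^{k+1}\big)\ge\tfrac12\sum_x\mu(x)\|x\mu^k-\mu^{k+1}\|^2.$$
The terms $x=1$ and $x=s$ show that $d_k(s)^2\le8\varepsilon^{-1}(H_{k+1}-H_k)$. When $n$ is a power of $2$, Steps 1 and 2 now yield
$$n\,d_{2n}(s)^2\le\sum_{k=n}^{2n-1}d_k(s)^2\le8\varepsilon^{-1}(H_{2n}-H_n)\le C.$$
Since $d_n(s)$ is nonincreasing, $d_n(s)=O(n^{-1/2})$ along all integers. ∎

**Proof of Theorem B.** The "only if" direction is (7), which holds on every finitely generated group.

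Suppose $\Gamma$ is virtually nilpotent and has no homomorphism onto $\mathbb Z$. Then $\Gamma\times\Gamma$ has the same two properties. By Lemma 5, $\pi_\rho$ satisfies $(*)$, and Proposition 3 gives noise sensitivity.

For the rate, put $\delta=\pi_\rho-\mu\otimes\mu$. Combining (3), (6) and (8) gives
$$\|\pi_\rho^n-\mu^n\otimes\mu^n\|\le KC^3\,\frac{3+\log n}{\sqrt n}\sum_{g,h}|\delta(g,h)|\,|g|^2|h|.$$
The last sum is finite when $\mu$ has finite third moment. ∎

For example, let $\mathbb Z/2\mathbb Z$ act on the discrete Heisenberg group by inverting its two standard generators. The semidirect product is not virtually abelian. It is generated by three involutions, so it has no homomorphism onto $\mathbb Z$. By Theorem B, every admissible walk on it with finite second moment is noise sensitive.
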